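\documentclass[11pt,reqno]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[On finite free algebras in varieties of Heyting algebras]{On finite free algebras in varieties of Heyting algebras: a short proof}
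\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that, for each $n \in \N$, some variety of Heyting algebras has a finite free algebra on $n$ generators and an infinite one on $n+1$ generators.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Heyting algebra} is a bounded distributive lattice with an additional operation $\to$ such that $b \to c$ is the largest element $a$ satisfying $a \land b \leq c$. Varieties of Heyting algebras are the algebraic counterparts of superintuitionistic logics (see, e.g., \cite{CZ97}). Under this correspondence, the $n$-generated free algebra of a variety consists of the formulas in $n$ variables, taken up to equivalence in the associated logic. When all these algebras are finite, the variety is called \emph{locally finite} and the logic \emph{locally tabular}.

Bezhanishvili and Grigolia asked whether local finiteness can be tested on the two-generated free algebra alone \cite[Prob.\ 2.4]{BG05}. Benjamins showed that it can for varieties of width two \cite{Ben20}. In general no fixed number of generators suffices, as was discovered independently by Martins and Moraschini \cite{MM23} and by Hyttinen and Quadrellaro \cite{HQ23}:

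\begin{Theorem}\label{Thm:main}
Let $n \in \N$. There is a variety of Heyting algebras in which the free algebra on $n$ generators is finite and the free algebra on $n+1$ generators is infinite.
\end{Theorem}

Both of their proofs study colorings of an Esakia space built from infinitely many finite levels. In both, the hard step is to show that $n$ generators, which provide only $2^n$ colors, cannot keep the points of a wider level apart. The obstacle is that the generators may act at different levels, and a distinction made at one level is passed down to the next. In \cite{MM23} this is handled by an inductive construction of sequences of $\beta$-reductions. The proof in \cite{HQ23}, the simpler of the two, counts back-and-forth types by an induction on the generators with several cases. Each proof must then show that two indistinguishable points force the lower levels to collapse.

The purpose of this note is to dispense with these arguments. We keep the poset of Hyttinen and Quadrellaro, but draw it as a diagonal strip in $\N \times \N$. Given $n$ upsets, a single application of the pigeonhole principle to the columns of the strip, taken modulo its width, deals with all of them at once. It lets us write down a subalgebra that contains them and whose size is visibly bounded in terms of $n$ (Lemma \ref{Lem:bound}). This lemma is our contribution. Its proof involves no induction and no analysis of how types propagate or collapse. The rest is a short computation and a standard fact about free algebras, both included. In particular, we need neither Esakia duality nor any criterion for generation in terms of colorings or bisimulations.

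\section{Upsets and free algebras}

Let $\X = \langle X, \leq \rangle$ be a poset. For $Y \subseteq X$, we write $\down Y$ for the set of points that are $\leq$ some member of $Y$. An \emph{upset} is a set $U \subseteq X$ such that $x \in U$ and $x \leq y$ imply $y \in U$. The upsets form a Heyting algebra $\Up(\X)$ with lattice operations $\cap$ and $\cup$, bounds $\emptyset$ and $X$, and implication
\[
U \to V \coloneqq X \sm \down (U \sm V).
\]
As usual, $\lnot U$ abbreviates $U \to \emptyset$.

The variety generated by an algebra $\A$ is denoted by $\VVV(\A)$. The next fact is the argument behind Mal'cev's criterion for local finiteness \cite{Mal73} (see also \cite{Bez01}), for a fixed number of generators.

\begin{Proposition}\label{Prop:free}
Let $\A$ be a Heyting algebra and $n, N \in \N$. If all $n$-generated subalgebras of $\A$ have at most $N$ elements, then the $n$-generated free algebra $\F$ of $\VVV(\A)$ is finite.
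\end{Proposition}

\begin{proof}
Since $\A$ and $\VVV(\A)$ satisfy the same equations, the homomorphisms $\F \to \A$ separate the elements of $\F$. Their images have at most $N$ elements. Up to isomorphism there are finitely many Heyting algebras of size $\leq N$, and $\F$ has at most $N^n$ homomorphisms into each. So the homomorphisms $\F \to \A$ have only finitely many kernels $\theta_1, \dots, \theta_k$, and $\F$ embeds into the finite algebra $\F/\theta_1 \times \dots \times \F/\theta_k$.
\end{proof}

\section{Introducing the strip}

From now on, fix an integer $n \geq 0$ and let $w \coloneqq 2^n + 1$. For a pair $x = \langle m, t \rangle$ of natural numbers, we call $m$ the \emph{level} and $t$ the \emph{column} of $x$, and we put $x^+ \coloneqq \langle m+1, t \rangle$.

\begin{Definition}
The \emph{strip} is the poset $\X$ with universe
\[
X \coloneqq \{ \langle m, t \rangle \in \N \times \N : m \leq t < m + w \}
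\]
and strict order
\[
y < x \Longleftrightarrow \text{the level of $y$ is greater than that of $x$, and } y \neq x^+.
\]
\end{Definition}

This relation is transitive, because $z < y < x$ forces the level of $z$ to exceed that of $x$ by at least two. Levels are numbered from the top, as in Figure \ref{Fig:strip}. For $x \in X$, the pair $x^+$ lies outside $X$ exactly when $x$ has the form $\langle m, m \rangle$.

\begin{figure}[ht]
\begin{tikzpicture}[x=1.2cm,y=-0.85cm]
\foreach \m in {0,...,3}{
  \foreach \i/\j in {0/0,0/1,0/2,1/1,1/2,2/0,2/2}{
    \draw[gray] (\m+\i,\m) -- (\m+1+\j,\m+1);}
  \foreach \i in {1,2}{
    \draw[very thick,dotted] (\m+\i,\m) -- (\m+\i,\m+1);}
}
\foreach \m in {0,...,4}{
  \node at (-0.9,\m) {\small $L_{\m}$};
  \foreach \i in {0,1,2}{
    \node[circle,fill,inner sep=1.7pt] at (\m+\i,\m) {};}
}
\foreach \t in {0,...,6}{\node at (\t,-0.6) {\small $\t$};}
\node at (5.7,4.5) {$\ddots$};
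\end{tikzpicture}
\caption{The first levels of the strip for $n = 1$. Solid lines are covers, and dotted lines join the incomparable points $x$ and $x^+$.}
\label{Fig:strip}
\end{figure}

\begin{Remark}
The strip is the poset underlying the space $\mathfrak{E}_n$ of \cite[Sec.\ 3]{HQ23} with its least element removed: the point called $x^l_m$ there is our $\langle m, m + l \rangle$. For $n = 0$ it is the Rieger--Nishimura ladder.
\end{Remark}

Let $L_m$ be the set of the $w$ points of $X$ of level $m$. For $m \in \N \cup \{ \infty \}$, consider the upset
\[
T_m \coloneqq \bigcup_{k < m} L_k,
\]
so that $T_0 = \emptyset$ and $T_\infty = X$. The \emph{gap} of an upset $U \neq X$ is the nonempty set $L_m \sm U$, where $m$ is least such that $L_m \nsubseteq U$. It determines $U$ up to one point:

\begin{Lemma}\label{Lem:gap}
Let $U \neq X$ be an upset with gap $G \subseteq L_m$. Then either $U = T_{m+1} \sm G$, or $G$ is a singleton $\{ x \}$ and $U = (T_{m+1} \sm G) \cup \{ x^+ \}$.
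\end{Lemma}

\begin{proof}
By definition, $U \cap T_{m+1} = T_{m+1} \sm G$. Suppose that $y \in U \sm T_{m+1}$. As $U$ is an upset, $y$ lies below no point of $G$, and so $y = x^+$ for every $x \in G$. Since $x \mapsto x^+$ is injective, $G$ is a singleton $\{ x \}$, and $x^+$ is the only such $y$.
\end{proof}

As in \cite{HQ23,MM23}, we obtain an infinite algebra by using the generators to encode the maximal points.

\begin{Proposition}\label{Prop:infinite}
The algebra $\Up(\X)$ has an infinite $(n+1)$-generated subalgebra.
\end{Proposition}

\begin{proof}
Let $z_m \coloneqq \langle m, m + 2^n \rangle$ be the last point of $L_m$, and let $K_m \coloneqq L_m \sm \{ z_m \}$. Write each $t < 2^n$ with $n$ binary digits and, for $1 \leq i \leq n$, put
\[
P_i \coloneqq \{ \langle 0, t \rangle \in K_0 : \text{the $i$-th digit of $t$ is } 1 \}.
\]
The sets $K_0, P_1, \dots, P_n$ consist of maximal points, so they are upsets. Let $C$ be the subalgebra that they generate. As the sets $T_m$ are pairwise distinct, it is enough to prove, by induction on $m \in \N$, that
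\[
T_m \in C \quad \text{and} \quad T_m \cup \{ x \} \in C \text{ for every } x \in K_m.
\]

For $m = 0$, observe that $K_0 \cap \lnot P_i = K_0 \sm P_i$. Hence each singleton of $K_0$ is obtained by intersecting $K_0$ with one of $P_i$ and $\lnot P_i$ for each $i$.

Suppose that the statement holds for $m$. Taking unions, we get $T_m \cup K_m \in C$. The point $\langle m, m \rangle \in K_m$ lies above all points of greater level, so $C$ contains
\[
(T_m \cup K_m) \to T_m = X \sm \down K_m = T_m \cup \{ z_m \}.
\]
Thus $T_m \cup \{ x \} \in C$ for every $x \in L_m$, and therefore $T_{m+1} \in C$. Finally, each point of $K_{m+1}$ has the form $x^+$ with $x \in L_m$, and $C$ contains
\[
T_{m+1} \cup \big( (T_m \cup \{ x \}) \to T_m \big) = T_{m+1} \cup (X \sm \down \{ x \}) = T_{m+1} \cup \{ x^+ \}. \qedhere
\]
\end{proof}

\section{A pigeonhole lemma}

We now show that the upsets obtainable from $n$ given ones all look alike: outside a small set $Q$, each of them agrees with one of a few sets $T_m$.

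\begin{Lemma}\label{Lem:bound}
Any $n$ upsets $U_1, \dots, U_n$ of $\X$ belong to a subalgebra of $\Up(\X)$ with at most $(n(w+1)+2) \cdot 2^{n w^2}$ elements.
\end{Lemma}

\begin{proof}
As $X$ belongs to every subalgebra, we may assume that no $U_i$ equals $X$. Let $G_i \subseteq L_{m_i}$ be the gap of $U_i$.

By the \emph{residue} of a point we mean its column modulo $w$. Every level has exactly one point of each residue. Assign to each residue $r$ the set
\[
\{ i : G_i \text{ contains a point of residue } r \} \subseteq \{ 1, \dots, n \}.
\]
Since $w > 2^n$, two distinct residues $a$ and $b$ are assigned the same set. Define
\begin{align*}
Q &\coloneqq \bigcup_{i=1}^n \{ \langle m, t \rangle \in X : m_i \leq m \leq t < m_i + w \text{ and } t \not\equiv a, b \ (\mathrm{mod}\ w) \},\\
M &\coloneqq \{ 0, \infty \} \cup \bigcup_{i=1}^n \{ m_i, m_i + 1, \dots, m_i + w \}.
\end{align*}
These sets have the following properties:
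\begin{enumerate}[\normalfont (i)]
\item every level has at least two points outside $Q$;
\item if $x \in Q \cap L_m$, then $m + 1 \in M$, and $x^+ \in Q$ provided that $x^+ \in X$;
\item for each $i$, either $G_i \subseteq Q$ or $L_{m_i} \sm Q \subseteq G_i$.
\end{enumerate}
Indeed, the points of residues $a$ and $b$ witness (i), and (ii) is read off the inequalities defining $Q$. As for (iii), the set $L_{m_i} \sm Q$ consists precisely of the two points of $L_{m_i}$ with residues $a$ and $b$, and $G_i$ contains both or neither.

The desired subalgebra will be
\[
B \coloneqq \{ U \in \Up(\X) : U \sm Q = T_m \sm Q \text{ for some } m \in M \}.
\]
It has at most $\vert M \vert \cdot 2^{\vert Q \vert}$ elements, where $\vert M \vert \leq n(w+1) + 2$ and $\vert Q \vert \leq n w^2$. It contains $T_0 = \emptyset$ and $T_\infty = X$, and it is closed under $\cap$ and $\cup$ because the sets $T_m$ form a chain. To see that it contains each $U_i$ and is closed under $\to$, we use the following test.

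\begin{Claim}\label{Claim:test}
An upset $U \neq X$ with gap $G \subseteq L_m$ belongs to $B$ in each of the following cases:
\begin{enumerate}[\normalfont (a)]
\item $G \subseteq Q$;
\item $m \in M$ and $L_m \sm Q \subseteq G$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the Claim]
In case (a), Lemma \ref{Lem:gap} and (ii) show that $U$ differs from $T_{m+1}$ only at points of $Q$, and that $m + 1 \in M$. In case (b), the gap has at least two points by (i). So Lemma \ref{Lem:gap} gives $U = T_m \cup (L_m \sm G)$, where $L_m \sm G \subseteq Q$.
\end{proof}

By (iii) and the Claim, $U_1, \dots, U_n \in B$. It remains to prove that $U \to V \in B$ for all $U, V \in B$. Put $Y \coloneqq U \sm V$. By the definition of $B$, there are $p, q \in M$ such that
\begin{equation}\label{Eq:band}
Y \sm Q = (T_p \sm T_q) \sm Q = \bigcup_{q \leq k < p} (L_k \sm Q).
\end{equation}
If $Y$ is empty, then $U \to V = X \in B$. Otherwise, let $m$ be least such that $G \coloneqq Y \cap L_m$ is nonempty. Since moving strictly down in $\X$ increases the level, $G$ is the gap of $U \to V = X \sm \down Y$.

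If $G \subseteq Q$, case (a) of the Claim applies. If not, then $q \leq m < p$ by (\ref{Eq:band}). Using (\ref{Eq:band}) again, we see that $Y$ includes $L_q \sm Q$, which is nonempty by (i). The minimality of $m$ now yields $m = q$. Hence $m \in M$ and $L_m \sm Q \subseteq G$, and case (b) applies.
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Given $n \in \N$, let $\X$ be the strip with $w = 2^n + 1$, and consider the variety $\VVV(\Up(\X))$. Its $n$-generated free algebra is finite by Lemma \ref{Lem:bound} and Proposition \ref{Prop:free}. Its $(n+1)$-generated free algebra is infinite, because it maps onto the subalgebra provided by Proposition \ref{Prop:infinite}.
\end{proof}

\end{document}
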